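# Optimal Detection of Spin Relaxation in Raman-Driven Atoms via Faraday Rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best performance of Raman-driven spin noise spectroscopy of three-level atoms at a given number $N_{\rm ph}$ of scattered Raman photons. For every drive waveform, the Faraday signal power exceeds the equilibrium spin noise power by at most the number of photons scattered per relaxation time. With an uncalibrated signal amplitude, the relaxation rate $\gamma'$ obeys $(\delta\gamma'/\gamma')^2\ge(2/N_{\rm ph})(K+1)/(K-1)$, where $K^2-1$ is the ratio of spin noise to shot noise. Both limits are sharp for pure dephasing, and sharp within a factor of two when populations also relax. The optimal sequence is insensitive to magnetic field inhomogeneity and power broadening. At the nominal parameters of the cold-atom experiment of Swar *et al.*, steady driving needs nearly five orders of magnitude more photons for the same precision.

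---

Dispersive optical probes are valued in quantum sensing and in the study of cold gases because they reveal spin dynamics while leaving the sample almost undisturbed. Spin noise spectroscopy (SNS) carries this idea furthest, reading Larmor frequencies and relaxation rates from the Faraday rotation of an unpolarized ensemble [1,2]. In small cold clouds, this equilibrium signal is buried in shot noise. Swar *et al.* [3] added two Raman fields, raised the spectral peak of a warm vapor by $10^5$, and extracted the relaxation rate of cold rubidium with an uncertainty of 40–70%. They identified field inhomogeneity, scattering, strong driving and frequency jitter as limitations. Raman-driven spectra have since been studied in multilevel vapors [4].

Several precision limits are known for related problems. Those of equilibrium noise spectroscopy were found in Refs. [5,6]. With unrestricted measurement and control, the information about a decay rate is limited by the number of decay events [7,8]. Response uncertainty relations bound sensitivity by dissipation or dynamical activity [9,10]. Sampling times and pulses for relaxometry have been optimized in Refs. [11,12].

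However, to our knowledge none of these results says how well a collective Faraday probe can perform for a given amount of optical pumping. It has therefore been open how much of the disturbance in driven SNS is necessary.

In this Letter, we answer this question for the three-level model of Ref. [3]. We optimize over all drive waveforms, at any strength and detuning, and include shot noise, projection noise and probe back-action. The work is theoretical, and full derivations are given in the Supplemental Material.

Each of $N$ atoms has ground states $|1\rangle,|2\rangle$, with Pauli operators $\sigma_k$, and an excited state $|3\rangle$. Atom $j$ starts unpolarized in the ground states and, without the probe, obeys

$$
\dot\rho=\mathcal L_j\rho=-i[H_j(t),\rho]+\gamma\sum_{i=1,2}\mathcal D\big[|i\rangle\langle3|\big]\rho+\sum_{k=x,y,z}a_k\mathcal D[\sigma_k]\rho . \tag{1}
$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $a_x=a_y=\eta\gamma'/4$ and $a_z=(2-\eta)\gamma'/4$, with fixed $0\le\eta\le2$. The spin coherence relaxes at rate $\gamma'$ and the population difference at rate $\eta\gamma'$. Pure dephasing, $\eta=0$, gives the equations of Ref. [3], apart from a negligible addition $\gamma'/4$ to the optical damping $\gamma$.

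The Hamiltonian $H_j(t)$ contains the Zeeman splitting and the Raman fields. It is arbitrary and may differ between atoms, but it does not depend on $\gamma'$ or on the measurement record.

The probe couples to the spin coherence. In shot-noise units, the polarimeter records

$$
dy=M\,dt+dW,\qquad M=\sum_jg_j(t)\sigma_x^{(j)},\qquad 2\sum_jg_j(t)^2\le\zeta\gamma' , \tag{2}
$$

for $0\le t\le T$, and exerts the corresponding back-action $\mathcal D[M/2]$ [13]. For a steady probe we take equality in Eq. (2). Then $\zeta$ is the height of the zero-field equilibrium spin noise peak divided by the shot-noise floor. We quantify the disturbance by the mean number of photons scattered from the drive,

$$
N_{\rm ph}=\sum_jn_j,\qquad n_j=\int_0^T2\gamma\rho_{33}^{(j)}dt+\rho^{(j)}_{33}(T). \tag{3}
$$

We first consider the signal strength. Let $E$ be the time average of $\langle M\rangle^2$ divided by the equilibrium spin noise power $\zeta\gamma'/2$. Unlike a ratio of peak heights, $E$ does not depend on the resolution bandwidth. Every drive satisfies

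$$
E\le\frac{N_{\rm ph}}{\gamma'T}. \tag{4}
$$

The reason is that relaxation destroys purity in proportion to the squared coherence, while each scattered photon restores at most one unit of purity.

We next consider the relaxation rate. Define

$$
K=\sqrt{1+\zeta},\qquad c=\frac1{K+1},\qquad B=\frac{K-1}{K+1}=1-2c=\zeta c^2 ,
$$

and assume $\gamma\ge4K\gamma'$, which holds by a wide margin in cold atoms. For every $N$, every drive and every demodulated signal $Y=\int_0^Tw(t)\,dy$, we prove

$$
\Big(\gamma'\frac{\partial\langle Y\rangle}{\partial\gamma'}+c\langle Y\rangle\Big)^2\le\frac B2\,N_{\rm ph}\operatorname{Var}Y . \tag{5}
$$

When the overall signal amplitude is uncalibrated, $Y$ must be insensitive to it. This means $\langle Y\rangle=0$ at the operating point. The error $\delta\gamma'=\sqrt{\operatorname{Var}Y}/|\partial\langle Y\rangle/\partial\gamma'|$ then obeys

$$
\boxed{\;\Big(\frac{\delta\gamma'}{\gamma'}\Big)^2\ge\frac{2}{N_{\rm ph}}\,\frac{\sqrt{1+\zeta}+1}{\sqrt{1+\zeta}-1}\;} \tag{6}
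$$

This is our main result. For $N\to\infty$ at fixed $\zeta$ and fixed drive, it extends to every estimator built from the record, in the usual local minimax sense. It therefore covers fits to power spectra and maximum likelihood.

The right side of Eq. (6) is $8/(\zeta N_{\rm ph})$ for $\zeta\ll1$ and tends to $2/N_{\rm ph}$ for $\zeta\gg1$. To compare with earlier limits, write $I=(\gamma'/\delta\gamma')^2$ and let $r=N_{\rm ph}/(N\gamma'T)$ be the number of photons per atom and relaxation time. For pure dephasing, counting decay events gives $I\le N\gamma'T/2$ [7,8]. Equation (6) lowers this by the factor $rB$, which is small in any weakly invasive measurement.

The following cycle attains both limits.

1. Pump the atoms into $|1\rangle$.
2. Tip the spins through an angle $\theta$ about $y$.
3. Probe for a time $\tau$ while applying a rapid, even train of $\pi$ pulses about $x$ [14].

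The train removes all Larmor frequencies, known or not, and keeps the back-action out of $\sigma_x$. With $t$ measured from the tip, we estimate

$$
\hat\gamma'=\frac{\int\dot u\,dy}{\int u\,dy},\qquad u(0)=u(\tau)=0, \tag{7}
$$

where both integrals are summed over cycles. This is the modulating-function method [15]. On the mean signal, Eq. (7) returns $\gamma'$ exactly for any atom number, gain, tip angle and pumping efficiency. Prior knowledge of $\gamma'$ is needed only to choose the best shape, which for long $\tau$ is $u=e^{-\gamma't}-e^{-K\gamma't}$.

For $\eta=0$, ideal pulses, large $N$ and many long cycles, we find

$$
I=\frac B2N_{\rm ph}\cos^2\frac\theta2,\qquad E=\frac{N_{\rm ph}}{\gamma'T}\cos^2\frac\theta2 . \tag{8}
$$

Small tips, familiar from magnetic resonance [16], thus saturate Eqs. (4) and (6) at every probe strength.

The textbook sequence, with $\theta=\pi/2$ and complete decay, reaches exactly half of each limit. For $\gamma'/\gamma\to0$ it does so at every $\eta$, so the bounds are never loose by more than a factor of two. For $\zeta\to\infty$, short cycles saturate Eq. (6) at every $\eta$.

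We now compare with the steady drive of Ref. [3]. Below optical saturation, the Raman fields pump the spin toward their dark state [17] at the rate

$$
R=\gamma\,\frac{\Omega_{13}^2+\Omega_{23}^2}{\gamma^2+\Delta^2},
$$

where $\Omega_{13},\Omega_{23}$ are the Rabi couplings and $\Delta$ is the optical detuning. For $\eta=0$, at optical and Raman resonance,

$$
|2\rho_{21}|^2=\frac{rR}{R+\gamma'},\qquad r=\frac{R\sin^2\vartheta}{R+\gamma'},\qquad\tan\frac\vartheta2=\Big|\frac{\Omega_{13}}{\Omega_{23}}\Big| . \tag{9}
$$

The balanced fields of Ref. [3] give $|2\rho_{21}|^2=r^2$. Unbalanced fields with $R\gg\gamma'$ give $r$. Simply unbalancing the beams therefore gains a factor $1/r$ in signal at the same scattering rate.

Steady driving is much less efficient for measuring $\gamma'$. Suppose that $\eta\le1$ and that every probed atom is pumped at rate at least $R$ throughout. Even with perfect knowledge of the gain, fields and intensities,

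$$
I\le\frac{N_{\rm ph}}2\,\frac{\zeta}{(1+R/\gamma')^2}. \tag{10}
$$

For equal precision, the optimal cycle needs fewer photons by a factor of at least $(1+R/\gamma')^2/(1+K)^2$.

The nominal cold-atom values of Ref. [3] are $\Omega_{13}=\Omega_{23}=0.35\gamma$, $\Delta=2\gamma$, $\gamma=2\pi\times6.1$ MHz and $\gamma'=2\pi\times0.5$ kHz. They give $R/\gamma'\approx600$, and hence a factor of $(6\text{–}9)\times10^4$ for $\zeta\le1$. The position-dependent coupling used there can lower this figure by up to 16. Most of the gain comes from letting the spins decay in the dark. Small tips supply the last factor of two, and Eq. (6) shows that nothing further is available.

These results concern independent three-level atoms with equal branching, probed transversely to the field. Feedback and fluorescence detection are not included. Spontaneous scattering of the probe is not counted in $N_{\rm ph}$. If it acts as additional random spin rotations, Eqs. (4) and (5) remain valid. Exact saturation requires it to be negligible, and also requires pulses that are fast compared with Larmor precession and optical decay.

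In conclusion, we have found the least number of scattered photons with which Raman-driven Faraday spectroscopy can produce a given signal or measure a dephasing rate to a given precision, together with a sequence that attains it. These limits provide a benchmark for weakly invasive relaxometry of cold atoms and other optically pumped spins.

---

# Supplemental material

Here we derive the statistics of the record, prove the bounds, extend them to arbitrary estimators, and analyze pulsed and steady driving. Time integrals run over $[0,T]$ unless stated otherwise.

## A. Statistics of the polarimeter record

The characteristic function $\langle e^{iY}\rangle$ is the trace at time $T$ of the solution of [13,18]

$$
\dot\varrho=\Big(\sum_j\mathcal L_j+\mathcal D[M/2]\Big)\varrho+\frac{iw}2\{M,\varrho\}-\frac{w^2}2\varrho .
$$

The term $\mathcal D[M/2]$ is the average effect of a Hamiltonian $\xi(t)M/2$, where $\xi$ is unit white noise. At fixed $\xi$ the equation factorizes:

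$$
\langle e^{iY}\rangle=e^{-\frac12\int w^2dt}\;\mathbb E_\xi\prod_j\operatorname{tr}\varrho_j(T),\qquad
\dot\varrho_j=\mathcal L_j^\xi\varrho_j+\frac{iwg_j}2\{\sigma_x,\varrho_j\}. \tag{S1}
$$

Here $\mathcal L_j^\xi$ is Eq. (1) with $\xi g_j\sigma_x/2$ added to $H_j$. Our estimates hold for every Hamiltonian. We may therefore smooth $\xi$, apply them, and remove the smoothing after averaging [19].

Fix $\xi$ and one atom with state $\rho(t)$. Define a Hermitian operator $X(t)$ by

$$
-\dot X=\mathcal L^\dagger X+wg\,\sigma_x,\qquad X(T)=0 . \tag{S2}
$$

Expansion in $w$ gives $\ln\operatorname{tr}\varrho_j(T)=im_j-V_j/2+\dots$, with

$$
m_j=\int wg\langle\sigma_x\rangle dt=\langle X(0)\rangle,\qquad V_j=\int wg\langle\{\sigma_x,X\}\rangle dt-m_j^2 .
$$

Consequently $\langle Y\rangle=\mathbb E_\xi\sum_jm_j$ and

$$
\operatorname{Var}Y=\int w^2dt+\mathbb E_\xi\sum_jV_j+\operatorname{Var}_\xi\sum_jm_j . \tag{S3}
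$$

The three terms are shot noise, projection noise and back-action noise.

Summing over the jump operators $L$ of Eq. (1), with their rates included, define

$$
\Gamma=\mathcal L^\dagger(X^2)-\{X,\mathcal L^\dagger X\}=\sum_L[L,X]^\dagger[L,X].
$$

Equation (S2) gives $d\langle X^2\rangle/dt=\langle\Gamma\rangle-wg\langle\{\sigma_x,X\}\rangle$. Integrating, we obtain

$$
V_j=\langle X(0)^2\rangle-\langle X(0)\rangle^2+\int\langle\Gamma\rangle dt\;\ge\int\langle\Gamma\rangle dt . \tag{S4}
$$

## B. Derivation of the bounds

We continue at fixed $\xi$ and write, in ground–excited block form,

$$
\rho=\begin{pmatrix}\frac12(p+\mathbf s\cdot\boldsymbol\sigma)&q\\q^\dagger&\rho_{33}\end{pmatrix},\qquad
X=X_{33}\mathbb 1+\begin{pmatrix}A&v\\v^\dagger&0\end{pmatrix},\qquad A=b+\mathbf u\cdot\boldsymbol\sigma ,
$$

with $p=1-\rho_{33}$. Let $G=\operatorname{diag}(1,1,\eta)$ and $\lambda=\frac12\sum_ka_k\le\gamma'/2$. Spin relaxation damps $\mathbf s$ and $\mathbf u$ through $-\gamma'G$, and damps $q$ and $v$ at rate $\lambda$. We introduce

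$$
P=\gamma'\,\mathbf s\cdot G\mathbf s+4\lambda|q|^2,\qquad Q=\gamma'\,\mathbf u\cdot G\mathbf u+\lambda|v|^2 .
$$

*Photon budget:* The purity $\operatorname{tr}\rho^2=\frac12(p^2+|\mathbf s|^2)+2|q|^2+\rho_{33}^2$ is unaffected by the Hamiltonian. Hence

$$
\frac d{dt}\operatorname{tr}\rho^2=2\gamma p\rho_{33}-4\gamma(|q|^2+\rho_{33}^2)-P\le2\gamma\rho_{33}-P .
$$

The initial purity is $1/2$. The final purity is at least $p^2/2\ge1/2-\rho_{33}(T)$. Therefore

$$
\int P\,dt\le n_j . \tag{S5}
$$

Since $P\ge\gamma's_x^2$, the Cauchy–Schwarz inequality gives

$$
\int\Big(\sum_jg_js_x^{(j)}\Big)^2dt\le\frac{\zeta\gamma'}2\,\frac{\sum_jn_j}{\gamma'} .
$$

Averaging over $\xi$ and using Jensen's inequality proves Eq. (4).

*Response:* We use a dissipation inequality of the kind familiar in control theory [20]. The quantity

$$
\mathcal N=\tfrac12\operatorname{tr}\big(X-\tfrac13\operatorname{tr}X\big)^2=|\mathbf u|^2+|v|^2+\tfrac13b^2
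$$

is unaffected by the Hamiltonian. The emission part of $\mathcal L^\dagger$ leaves $\mathbf u$ fixed, damps $v$ at rate $\gamma$, and damps $b$ at rate $2\gamma$. Thus

$$
-\dot{\mathcal N}=2wgu_x-2Q-2\gamma|v|^2-\tfrac43\gamma b^2 .
$$

Since $\mathcal N(T)=0\le\mathcal N(0)$,

$$
\int wgu_x\,dt\ge\int\big(Q+\gamma|v|^2\big)dt . \tag{S6}
$$

Let $\mathcal R$ be the last term of Eq. (1). First-order perturbation theory gives $\gamma'\partial m_j/\partial\gamma'=\int\operatorname{tr}(X\mathcal R\rho)\,dt$. With $f=wg/\gamma'$ and $G\mathbf e_x=\mathbf e_x$, this yields

$$
D_j\equiv\gamma'\frac{\partial m_j}{\partial\gamma'}+c\,m_j=\int\Big[\gamma'\,\mathbf s\cdot G(cf\mathbf e_x-\mathbf u)-2\lambda\operatorname{Re}v^\dagger q\Big]dt .
$$

Apply the Cauchy–Schwarz inequality, then Eqs. (S5) and (S6), and use $1-2c=B$:

$$
\begin{aligned}
D_j^2&\le\int P\,dt\int\Big[\frac{c^2w^2g^2}{\gamma'}-2c\,wgu_x+Q\Big]dt\\
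&\le n_j\int\Big[\frac{c^2w^2g^2}{\gamma'}+BQ-2c\gamma|v|^2\Big]dt .
\end{aligned} \tag{S7}
$$

*Projection noise:* We bound $\Gamma$ from below as an operator. Take a unit vector $\psi=(\phi,z)$, and set $\alpha^2=2\gamma'\mathbf u\cdot G\mathbf u$ and $\beta^2=2\lambda|v|^2$.

The ground-state component of $[\sigma_k,X]\psi$ is $[\sigma_k,A]\phi+z\sigma_kv$. Its two parts satisfy

$$
\sum_ka_k\|[\sigma_k,A]\phi\|^2=\alpha^2|\phi|^2,\qquad\sum_ka_k\|z\sigma_kv\|^2=\beta^2|z|^2 .
$$

By the triangle inequality, spin relaxation contributes at least $(\alpha|\phi|-\beta|z|)^2$ to $\langle\psi|\Gamma|\psi\rangle$.

The ground-state component of $[|i\rangle\langle3|,X]\psi$ is $(v^\dagger\phi-zA)|i\rangle$. Summing over $i$, emission contributes at least $2\gamma|\mathbf u|^2|z|^2$. This is at least $2\alpha^2|z|^2$, because $G\le2$ and $\gamma\ge4\gamma'$.

Adding the two contributions and using $|\phi|^2=1-|z|^2$ gives

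$$
\langle\psi|\Gamma|\psi\rangle\ge\alpha^2+\alpha^2|z|^2-2\alpha\beta|z|\ge\alpha^2-\beta^2\ge2Q-2\gamma'|v|^2 .
$$

With Eq. (S4), it follows that

$$
\int Q\,dt\le\frac{V_j}2+\gamma'\int|v|^2dt . \tag{S8}
$$

*Sum over atoms:* Insert Eq. (S8) into Eq. (S7). The coefficient of $|v|^2$ is $B\gamma'-2c\gamma=c[(K-1)\gamma'-2\gamma]$, which is negative. Hence

$$
D_j^2\le n_j\Big[\frac{c^2}{\gamma'}\int w^2g_j^2dt+\frac B2V_j\Big].
$$

The Cauchy–Schwarz inequality over $j$, Eq. (2) and $\zeta c^2=B$ now give

$$
\Big(\sum_jD_j\Big)^2\le\frac B2\Big(\sum_jn_j\Big)\Big(\int w^2dt+\sum_jV_j\Big). \tag{S9}
$$

Take square roots, average over $\xi$, and apply the Cauchy–Schwarz inequality once more. By Eq. (S3), this proves Eq. (5).

The same averaging covers any further random Hamiltonian independent of $\gamma'$, including Raman frequency jitter and random spin rotations.

## C. Extension to arbitrary estimators

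Let $N\to\infty$ with $T$ and the drive fixed. Put $\epsilon=N^{-1/2}$ and $g_j=\epsilon\hat g(t)$. We write the argument for identical atoms. For finitely many classes of atoms in fixed proportions, the kernels below are multiplied over classes.

Since the coupling is uncalibrated, an estimator must work on the family

$$
\gamma'_h=\gamma'(1+\epsilon h),\qquad\hat g_h=\hat g(1+c\epsilon h).
$$

We show that this family becomes a Gaussian shift, following the idea of quantum local asymptotic normality [21].

*Limit of the probe state:* The noise $\xi$ is the probe quadrature conjugate to the record. Work in the representation in which it is diagonal. Let $\Psi$ purify one atom together with its reservoirs, and let $F(t)$ be the Heisenberg operator $\hat g\sigma_x/2$ without the probe. At given $\xi$, each atom evolves by

$$
U_\xi=\mathcal T\exp\Big(-i\epsilon\int F\xi\,dt\Big).
$$

The outgoing probe therefore has density kernel $\langle U_{\xi'}\Psi|U_\xi\Psi\rangle^N$ with respect to the law of $\xi$.

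Replace $F$ by $F-\langle F\rangle$. This only subtracts from the record its mean $\sqrt N\hat gs_x$, evaluated without back-action. Because $F$ is bounded, the Dyson series gives

$$
U_\xi\Psi=\Psi+\epsilon\chi_\xi+\epsilon^2\omega_\xi+O(\epsilon^3)
$$

in mean square, uniformly for bounded $h$. Centering gives $\langle\Psi|\chi_\xi\rangle=0$, and unitarity gives $2\operatorname{Re}\langle\Psi|\omega_\xi\rangle=-\|\chi_\xi\|^2$. With $\varphi_\xi=\operatorname{Im}\langle\Psi|\omega_\xi\rangle$, the kernel converges in probability to

$$
\exp\Big[\langle\chi_{\xi'}|\chi_\xi\rangle-\tfrac12\|\chi_\xi\|^2-\tfrac12\|\chi_{\xi'}\|^2+i\varphi_\xi-i\varphi_{\xi'}\Big]. \tag{S10}
$$

This expression involves only two-time correlations of $F$. These are continuous in $\gamma'$ and $\hat g$, so the limit is independent of $h$.

Equation (S10) is an overlap of normalized coherent states, and hence the kernel of a density operator. All the kernels are bounded by one, so they converge in Hilbert–Schmidt norm. Density operators that converge in this norm to a density operator also converge in trace norm [22]. The law of the centered record therefore converges in total variation.

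*Limit of the record:* The limiting law follows from Eq. (S1), whose factors are overlaps of modulus at most one. Cumulants of order three and higher vanish as $N\to\infty$. The sum $\sum_jV_j$ tends to its value $V$ at $\xi=0$. The fluctuation of $\sum_jm_j$ tends to a linear functional of $\xi$. The law is thus Gaussian, with a covariance $\mathcal C$ satisfying

$$
w\cdot\mathcal Cw\ge\int w^2dt+V .
$$

The subtracted mean differs from its value at $h=0$ by a function converging in $L^2$ to

$$
h\mu,\qquad\mu=\hat g\Big(\gamma'\frac{\partial s_x}{\partial\gamma'}+cs_x\Big).
$$

Displacement operators are strongly continuous. Hence, after subtraction of the mean at $h=0$, the record converges in total variation to a Gaussian process with mean $h\mu$ and covariance $\mathcal C$.

*Estimation error:* The Fisher information of this Gaussian shift is

$$
\mathcal I=\sup_w\frac{\big(\int w\mu\,dt\big)^2}{w\cdot\mathcal Cw}\le\frac{Bn}2,\qquad n=\lim_{N\to\infty}\frac{N_{\rm ph}}N ,
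$$

by Eq. (S9) at $\xi=0$. The minimax squared error for $h$ is $1/\mathcal I$ [23]. Convergence in total variation transfers Bayes risks for bounded losses and compactly supported priors. Removing these truncations, every sequence of estimators satisfies

$$
\lim_{h_0\to\infty}\,\liminf_{N\to\infty}\,\sup_{|h|\le h_0}N\,\mathbb E_h\frac{(\hat\gamma'-\gamma_h')^2}{\gamma'^2}\ge\frac2{Bn}. \tag{S11}
$$

This is Eq. (6) for arbitrary estimators.

## D. Analysis of the optimal pulse sequence

*Pulses:* A resonant $2\pi$ pulse on the transition from a ground-state superposition to $|3\rangle$ changes the sign of that superposition. It thus rotates the spin by $\pi$ about a chosen axis, and two such pulses generate any rotation. A pulse of duration $t_p$ scatters $O(\gamma t_p)$ photons per atom.

We let $t_p\to0$ and then let the pulse spacing tend to zero. The dissipators and $\sigma_x$ are invariant under $\pi$ rotations about $x$, while $\sigma_z$ changes sign. By the Trotter formula, any bounded, piecewise continuous Larmor frequency drops out. The one- and two-time functions used above converge accordingly. During probing,

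$$
s_x=\sin\theta\,e^{-\gamma't},
$$

independently of $\xi$.

*Information per cycle:* Set $\gamma'=1$ and $g_j^2=g^2=\zeta/2N$. Choose $gw=u-\dot u$ with $u(0)=u(\tau)=0$. Equation (S2) is then solved by $X=u\sigma_x$, and $\Gamma=2u^2$ on the ground states. Since $X$ vanishes at both ends, different cycles are uncorrelated. Equations (S3) and (S4) give

$$
\langle Y\rangle=0,\qquad\frac{\partial\langle Y\rangle}{\partial\gamma'}=-NJ\sin\theta,\qquad\operatorname{Var}Y=\frac1{g^2}\int_0^\tau(\dot u^2+K^2u^2)\,dt,
$$

where $J=\int_0^\tau ue^{-t}dt$. The error of Eq. (7) is $-gY/\int u\,dy$, so for large $N$ it has the variance $1/I$ computed from $Y$.

We take

$$
u=e^{-t}-\frac{\sinh K(\tau-t)+e^{-\tau}\sinh Kt}{\sinh K\tau}. \tag{S12}
$$

This function satisfies $-\ddot u+K^2u=\zeta e^{-t}$. Integration by parts gives $\operatorname{Var}Y=\zeta J/g^2$, and therefore

$$
I=\tfrac12NJ\sin^2\theta . \tag{S13}
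$$

As $\tau\to\infty$, $u\to e^{-t}-e^{-Kt}$ and $J\to\frac12-\frac1{K+1}=B/2$.

*Photons per cycle:* Let $\eta=0$, and pump on the $|2\rangle\leftrightarrow|3\rangle$ transition alone with the probe off. Then $\dot\rho_{11}=\gamma\rho_{33}$, so restoring $|1\rangle$ costs exactly $1-s_z$ photons per atom.

At the end of probing, $s_z=\cos\theta\,e^{-g^2\tau/2}$, where the exponential comes from back-action. A cycle thus costs $N(1-\cos\theta)+O(\zeta\tau)$ photons. The initial pumping costs $N$ photons once and is negligible over many cycles.

For long $\tau$, the signal energy per cycle is $\int\langle M\rangle^2dt=N^2g^2\sin^2\theta/2$. Together with Eq. (S13) and $\sin^2\theta=2(1-\cos\theta)\cos^2(\theta/2)$, this proves Eq. (8).

*Population relaxation:* For $\eta>0$, take $\gamma'/\gamma\to0$, so that relaxation during pumping is negligible, and choose $\theta=\pi/2$. Equation (S13) is unchanged. Rotating the remaining spin back to $z$ before pumping makes the cost $N(1-e^{-\tau})$ for large $N$.

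For $\tau\to\infty$, we obtain half of each limit. For $\zeta\to\infty$ at fixed $\tau$, Eq. (S12) gives $J\to(1-e^{-2\tau})/2$. Then $I/N_{\rm ph}\to(1+e^{-\tau})/4$, which tends to the bound $1/2$ as $\tau\to0$.

## E. Dependence on the Raman intensity under steady driving

Assume that $\Omega_{13}^2+\Omega_{23}^2\ll\gamma^2+\Delta^2$ and that the Raman detuning is small compared with $\sqrt{\gamma^2+\Delta^2}$. The excited state can then be eliminated. With $\Pi$ the projector on the bright state, pumping contributes $-R\{\Pi,\rho\}+R\operatorname{tr}(\Pi\rho)\mathbb 1$ to $\dot\rho$. Equivalently,

$$
\dot{\mathbf s}=\mathbf b(t)\times\mathbf s-R(\mathbf s-\mathbf d)-\gamma'G\mathbf s , \tag{S14}
$$

where $\mathbf d$ is the unit Bloch vector of the dark state and $\mathbf b$ contains the Zeeman and light shifts. Photons are scattered at the rate $R(1-\mathbf d\cdot\mathbf s)$.

At optical and Raman resonance, in the frame rotating at the Raman beat, $\mathbf b=0$ and $\mathbf d=(\sin\vartheta,0,\cos\vartheta)$. For $\eta=0$ the steady state is

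$$
s_z=\cos\vartheta,\qquad s_x=\frac{R\sin\vartheta}{R+\gamma'} ,
$$

which gives Eq. (9).

For general $\mathbf b(t)$ and $\mathbf d(t)$, we have $\mathbf s\cdot(\mathbf d-\mathbf s)\le1-\mathbf d\cdot\mathbf s$. Integrating $d|\mathbf s|^2/dt$ therefore gives $\gamma'\int\mathbf s\cdot G\mathbf s\,dt\le n_j$, as before.

Pumping also damps $\mathbf u$ at rate $R$. For $\eta\le1$, Eq. (S6) becomes

$$
(\gamma'+R)\int\mathbf u\cdot G\mathbf u\,dt\le\int wgu_x\,dt .
$$

The Cauchy–Schwarz inequality gives $\int\mathbf u\cdot G\mathbf u\,dt\le\int w^2g^2dt/(\gamma'+R)^2$. Hence

$$
\Big(\gamma'\frac{\partial m_j}{\partial\gamma'}\Big)^2\le n_j\gamma'\int\mathbf u\cdot G\mathbf u\,dt\le\frac{n_j\gamma'}{(\gamma'+R)^2}\int w^2g_j^2dt .
$$

Summing over atoms, averaging over $\xi$ and using $\operatorname{Var}Y\ge\int w^2dt$ proves Eq. (10). Section C with $c=0$ extends it to arbitrary estimators at large $N$.
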